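\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
On the absence of breathers and solitary waves\\ with open vortex lines in the rotating Euler equations
\par}

\vspace{8mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
Small localized disturbances of a rigidly rotating ideal fluid are known to disperse. We study whether large ones can persist. The three-dimensional Euler equations with Coriolis force are shown to have no nonzero smooth solution of finite energy that is steady or travels along the rotation axis. They have no time-periodic one either, unless bounded lines of absolute vorticity fill an open set, and no real analytic time-periodic one at all. For flows without bounded vortex lines we find an exact monotonicity formula, valid at any amplitude. It implies that such a flow can stay localized only by drifting along the rotation axis at a linear rate, in the direction opposite to the sign of its helicity. In this class, standing structures, structures of zero helicity and solitary waves of any velocity are therefore impossible.
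}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

An ideal fluid at rest at infinity supports many coherent structures. Vortex rings travel through it without change of shape, and there are even smooth steady flows with compact support~\cite{Gav}. Rotation adds a restoring force, and disturbances can then be carried away by inertial waves~\cite{Gre}. A basic question on the long-time dynamics of a rotating fluid is whether the nonlinearity can balance this dispersion. In other words, one asks whether there are localized steady flows, solitary waves or breathers, i.e., localized time-periodic flows. Any of these would be an obstruction to scattering.

For small amplitudes the answer is known. Guo, Pausader and Widmayer~\cite{GPW} proved global existence and scattering for small, regular and localized axisymmetric data, and Ren and Tian~\cite{RT} removed the assumption of axial symmetry. The classical exact solutions of large amplitude do not decide the question because their energy is infinite. This is the case for columnar vortices, for Taylor's waves~\cite{Tay} and for the spherical vortices of Scase and Terry~\cite{ST}, which are surrounded by inertial waves. We know of no earlier theorem that excludes breathers, or solitary waves travelling in an arbitrary direction, without a smallness assumption.

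In this paper we prove such theorems. Smallness is replaced by a topological condition, namely that the lines of absolute vorticity are not trapped in a bounded region. The condition is preserved by the flow. It holds whenever the vertical component of the absolute vorticity is positive at one instant, and it allows arbitrarily large energy and vorticity. For time-periodic solutions we assume no decay beyond membership in the Sobolev space~$H^4$, and the topological condition can be dropped if the solution is real analytic. It can also be dropped for steady flows and for waves travelling along the axis.

Our second main result is a monotonicity formula. A corrected first moment~$M$ of the helicity satisfies
\[
\frac{\dd M}{\dd t}=-\frac52\,f\int_{\R^3}u_3\,u\,\dd x,
\]
where $u$ is the velocity and $f$ is the Coriolis parameter. There is no nonlinear remainder, so the vertical component of~$M$ is a Lyapunov functional. From this formula we derive a law of motion for every flow without trapped lines that stays localized around a moving point, whatever its dependence on time.

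Several of the tools have precedents. The relation between the sign of the helicity of a linear inertial wave and its direction of propagation is classical~\cite{Mof70}. So is the transport law for the helicity density and the Lagrangian action~\cite{ER,Mof69}. A virial identity for the nonrotating Euler equations, generated by dilations in Lagrangian variables, was found by Shankar~\cite{Sha}, and Alazard and Said~\cite{AS} used it to prove small-scale creation in the plane. An anisotropic scaling identity is the basis of the recent proof by Lokharu and Nilsson~\cite{LN} that there are no fully localized solitary gravity waves. The identity used here corresponds to the dilation $(x_1,x_2,x_3)\mapsto(\mu x_1,\mu x_2,\mu^{-4}x_3)$, which preserves the Coriolis term of the action and the horizontal kinetic energy. It becomes a statement about the velocity field because, in a rotating fluid, the displacement of a particle can be recovered by integrating along its vortex line.

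Section~\ref{sec:Equations} fixes the setting. Steady flows and axial waves are treated in Section~\ref{sec:Axial}, and time-periodic solutions in Section~\ref{sec:Periodic}. The monotonicity formula is derived in Section~\ref{sec:Monotonicity} and applied in Section~\ref{sec:Localized}. In Section~\ref{sec:Conclusion} we indicate which cases remain open.

\section{The rotating Euler equations}\label{sec:Equations}

In a frame rotating with angular velocity $\frac f2e_3$, $f>0$, an ideal incompressible fluid filling~$\R^3$ obeys
\begin{equation}\label{eq:EC}
\p_tu+u\cdot\nabla u+fe_3\times u+\nabla p=0,\qquad \Div u=0.
\end{equation}
The theorems are stated for any $f>0$. In all derivations we set $f=1$, which is achieved by passing to $f^{-1}u(t/f,x)$. We write $x_h=(x_1,x_2,0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\omega=\curl u$.

By a \emph{solution} on an interval $I\ni0$ we mean a field $u\in C(I;H^4(\R^3))$ that satisfies~\eqref{eq:EC} for some~$p$. Then $u\in C^1(I;H^3)$ and $\nabla p\in C(I;H^3)$, and we normalize the pressure by $p(t)\in L^6$. By Sobolev embedding, $u$ and~$\omega$ are $C^1$ in~$(t,x)$. Moreover, $u$, $\nabla u$, $\nabla^2u$, $p$ and~$\nabla p$ are continuous and tend to zero as $|x|\to\infty$, locally uniformly in~$t$. The norm $\|u\|_2$ is conserved. The flow~$X_t$ of~$u$, with $X_0=\id$, preserves volume. Both $X_t-\id$ and its gradient tend to zero at infinity, and $\|X_t-\id\|_2\le|t|\,\|u\|_2$.

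Let $B=fe_3+\omega$ be the absolute vorticity, and let $\Psi^t_\sigma$, $\sigma\in\R$, be the flow of $B(t,\cdot)$ for a fixed~$t$. Its orbits are called \emph{vortex lines}. The equation $\p_tB+u\cdot\nabla B=B\cdot\nabla u$ means that
\begin{equation}\label{eq:Cauchy}
X_t\circ\Psi^0_\sigma=\Psi^t_\sigma\circ X_t.
\end{equation}
A vortex line is \emph{trapped} if it is bounded; in particular, zeros of~$B$ count as trapped lines. We denote the union of the trapped lines by~$K(t)$. By~\eqref{eq:Cauchy}, $K(t)=X_t(K(0))$. This set is empty if $f+\omega_3>0$ everywhere at some instant. It is also empty if $B$ is the image of such a field under any compactly supported volume-preserving diffeomorphism.

Fix~$t$ and choose~$\rho$ such that $|\omega|\le1/4$ for $|x|\ge\rho$. In that region $B_3\ge3/4$ and $|B_h|\le B_3/3$. If $|x|>2\rho$, $x_3\ge0$ and $|v_h|\le v_3/3$, then
\[
|x+v|^2\ge|x|^2-\tfrac23|x||v|+|v|^2\ge\tfrac89|x|^2>\rho^2 .
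\]
Hence the forward half-line issuing from such a point~$x$ never meets the ball $|x|\le\rho$, and it rises to infinite height. The symmetric statement holds for $x_3\le0$ and backward half-lines. It follows that $K$ is the intersection of all images of the ball $|x|\le2\rho$ under~$\Psi^t_\sigma$, so $K$ is compact. Every line outside~$K$ has at least one of the properties
\begin{equation}\label{eq:Ends}
x_3\to+\infty\ \ \mbox{as}\ \ \sigma\to+\infty,\qquad x_3\to-\infty\ \ \mbox{as}\ \ \sigma\to-\infty.
\end{equation}
If $K=\varnothing$, then every line has both. Indeed, a forward half-line is then unbounded, since otherwise its limit set would contain a trapped line. Its height is bounded below and increases at rate at least~$3/4$ where $|x|\ge\rho$. So it reaches a point with $|x|>2\rho$ and $x_3\ge0$. Backward half-lines are treated alike.

We use vector potentials of~$e_3$ of the form
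\begin{equation}\label{eq:Gauge}
A(x)=\tfrac12e_3\times x+\mathsf Sx,\qquad \mathsf S=\mathsf S^{\mathsf T},\quad \mathsf Se_3=0,
\end{equation}
with a constant matrix~$\mathsf S$, and we put
\[
\alpha=(u+A)\cdot\dd x,\qquad
\ell=\tfrac12|u|^2+A\cdot u-p,\qquad
h=\alpha(B)=u_3+u\cdot\omega+A\cdot\omega .
\]
Then $\dd\alpha(v,v')=\det(B,v,v')$. The momentum equation can be written as
\begin{equation}\label{eq:Bernoulli}
\p_tu+B\times u+\nabla\big(p+\tfrac12|u|^2\big)=0.
\end{equation}
By Cartan's formula for the Lie derivative~$\mathcal L_u$, this is the first of the classical relations
\begin{equation}\label{eq:Weber}
(\p_t+\mathcal L_u)\alpha=\dd\ell,\qquad \p_th+u\cdot\nabla h=B\cdot\nabla\ell,
\end{equation}
and the second one follows by evaluating the first one on~$B$.

Our identities control only the vertical velocity, so we need to know that it cannot vanish identically. Let $U\in L^\infty(I;H^1\cap L^\infty)$ satisfy~\eqref{eq:EC} in the sense of distributions, with $\nabla P\in L^\infty(I;L^2)$ and $U_3=0$. The third equation gives $\p_3P=0$, and hence $\nabla P=0$ by square integrability. The divergence of the momentum equation then reads
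\[
\Omega+2\det\nabla_hU_h=0,\qquad \Omega:=\p_1U_2-\p_2U_1 .
\]
For almost every $(t,x_3)$ we have $U_h=(-\p_2\psi,\p_1\psi)\in H^1(\R^2)$ for some~$\psi$. The last equation says that $\varphi=\psi+|x_h|^2/4$ satisfies $\det\nabla^2\varphi=1/4$.

We now use a theorem going back to \v Sver\'ak, whose proof is given in~\cite{LMP}: if $\varphi\in W^{2,2}$ on a disc in~$\R^2$ and $\det\nabla^2\varphi$ is bounded below almost everywhere by a positive constant, then $\varphi$ or~$-\varphi$ is convex. Consequently, either $\Delta\varphi=1+\Omega\ge1$ almost everywhere in the plane, or $1+\Omega\le-1$ almost everywhere. The second option contradicts $\Omega\in L^2$. Thus $\Omega\ge0$. The Jacobian of a field in $H^1(\R^2)$ has zero integral, so $\Omega=0$. Then $U_h$ is harmonic and square integrable, and we obtain the following.

\begin{lemma}\label{lem:Horizontal}
If $U\in L^\infty(I;H^1\cap L^\infty)$ solves~\eqref{eq:EC} on an open interval~$I$, with pressure gradient in $L^\infty(I;L^2)$, and $U_3=0$, then $U=0$.
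\end{lemma}

\section{Steady flows and axial travelling waves}\label{sec:Axial}

We start with the simplest case, in which the equations become linear on the untrapped lines, as they do for Taylor's waves~\cite{Tay}. Let $u=U(x-cte_3)$ be a solution, where $c\in\R$, and put $V=U-ce_3$. At $t=0$, equation~\eqref{eq:EC} takes the form
\[
B\times V+\nabla\Pi=0,\qquad \Pi:=p+\tfrac12|V|^2-\tfrac12c^2 .
\]
The function~$\Pi$ is constant on vortex lines and tends to zero at infinity. Hence it vanishes on the open set $O=\R^3\setminus K(0)$. Since $B\ne0$ on~$O$, we have $V=\mu B$ there, with a $C^1$ function~$\mu$. Taking the divergence gives $B\cdot\nabla\mu=0$, and $\mu\to-c$ at infinity. Therefore $\mu=-c$, that is,
\[
U=-c\curl U\quad\mbox{in }O .
\]

If $c=0$, then $U=0$ in~$O$. If $c\ne0$, then $\Delta U+c^{-2}U=0$ in~$O$. By Rellich's theorem~\cite{Rel}, a square integrable solution of this equation in the exterior of a ball vanishes there. The set~$O$ is connected, because each of its points is joined to that exterior by a vortex line. As $U$ is analytic in~$O$, we again find $U=0$ in~$O$.

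So $B=e_3$ in~$O$, and the vortex lines in~$O$ are entire vertical straight lines. Every vertical line meets~$O$. Hence $O=\R^3$, and we have proved an assertion that needs no hypothesis on the vortex lines.

\begin{theorem}\label{thm:Axial}
Let $U\in H^4(\R^3)$ and $c\in\R$. If $u=U(x-cte_3)$ solves~\eqref{eq:EC}, then $U=0$. In particular, the only steady solution in~$H^4$ is zero.
\end{theorem}

\begin{remark}
The theorem fails for $f=0$ by~\cite{Gav}. It also fails without a restriction on the energy. Any smooth field with $fU=-c\curl U$ gives a travelling wave, and there are such fields of arbitrarily small amplitude that decay like~$|x|^{-1}$.
\end{remark}

\section{Time-periodic solutions}\label{sec:Periodic}

Let $u$ be a solution on~$\R$ with period $T>0$. In this section $\mathsf S=0$, and $B$, $\alpha$, $h$, $K$ and~$\Psi_\sigma$ are taken at $t=0$. Introduce the period map and the action,
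\[
\Phi=X_T,\qquad W(a)=\int_0^T\ell(t,X_ta)\,\dd t .
\]
Periodicity together with~\eqref{eq:Cauchy} and~\eqref{eq:Weber} gives
\begin{equation}\label{eq:PeriodMap}
\Phi\circ\Psi_\sigma=\Psi_\sigma\circ\Phi,\qquad
\Phi^*\alpha-\alpha=\dd W,\qquad
B\cdot\nabla W=h\circ\Phi-h .
\end{equation}
In particular, if $\Phi$ fixes a point, then it fixes the vortex line through that point pointwise, and $W$ is constant on this line.

We first show that
\begin{equation}\label{eq:Return}
\Phi=\id\quad\mbox{and}\quad W=0\quad\mbox{on }\R^3\setminus K .
\end{equation}
No rate of decay is assumed, so distinct vortex lines might approach each other at infinity, and~\eqref{eq:Return} does not follow from the commutation relation alone. We use instead the generating function of an area-preserving map close to the identity, a standard device of symplectic geometry~\cite[Appendix~9]{Arn}.

Let $L$ be large. For $|x_3|\ge L$ there is a unique $\sigma(x)\in(-1,1)$ such that the point
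\[
\phi(x)=\Psi_{\sigma(x)}(\Phi(x))
\]
has the same height as~$x$. By the implicit function theorem, $\sigma$ and the horizontal vector $\delta(x)=\phi(x)-x$ are $C^1$ functions. They tend to zero together with their first derivatives as $|x|\to\infty$, because $\Phi-\id$ does. Let $\Gamma_1(x)$ be the vortex arc from~$\Phi(x)$ to~$\phi(x)$, let $\Gamma_2(x)$ be the straight segment from~$x$ to~$\phi(x)$, and define
\[
F(x)=W(x)+\int_{\Gamma_1(x)}\alpha-\int_{\Gamma_2(x)}\alpha .
\]
The terms of~$F$ containing~$A$ add up to the circulation of~$A$ around the closed loop formed by the particle path, $\Gamma_1$ and the reversed~$\Gamma_2$. This circulation is bounded by the squared length of the loop, which tends to zero as $|x|\to\infty$. The other terms of~$F$ tend to zero as well. Thus $F(x)\to0$ as $|x|\to\infty$.

For a family of maps $\phi_s$, $0\le s\le1$, the homotopy formula states that
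\[
\phi_1^*\alpha-\phi_0^*\alpha=\dd\int_0^1\alpha(\p_s\phi_s)\,\dd s+\int_0^1\dd\alpha(\p_s\phi_s,D\phi_s\,\cdot\,)\,\dd s .
\]
We apply it to the family $\Psi_{s\sigma(x)}(\Phi(x))$, for which the last term vanishes, and to the family $x+s\delta(x)$. In view of~\eqref{eq:PeriodMap}, the result is
\[
\dd F(v)=\int_0^1\det\big(B(x+s\delta),\,\delta,\,v+s(D\delta)v\big)\,\dd s .
\]
Since $\det(e_3,\delta,e_3\times\delta)=|\delta|^2$, for sufficiently large~$L$ we get
\begin{equation}\label{eq:Gradient}
\dd F(e_3\times\delta)\ge\tfrac12|\delta|^2\quad\mbox{for }|x_3|\ge L .
\end{equation}

Suppose that $\delta(x)=0$ at a point with $x_3\ge L$. Then $\Phi(\Psi_sx)=\Psi_{s-\sigma(x)}x$ for all~$s$. For large~$s$, the heights of this point and of~$\Psi_sx$ differ by at least $\frac34|\sigma(x)|$. But $\Phi-\id$ vanishes at infinity, so $\sigma(x)=0$ and $\Phi(x)=x$. On the forward half-line through~$x$ we then have $F=W=\mathrm{const}$, and the constant is zero by the decay of~$F$. The same argument applies for $x_3\le-L$. We have shown that
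\begin{equation}\label{eq:FixedPoint}
\delta(x)=0\quad\Longrightarrow\quad\Phi(x)=x,\quad F(x)=W(x)=0 .
\end{equation}

Restrict $F$ to a horizontal plane with $|x_3|\ge L$. By~\eqref{eq:Gradient} and~\eqref{eq:FixedPoint}, the restriction vanishes at each of its critical points. It also vanishes at infinity, and hence it is identically zero. Now~\eqref{eq:Gradient} gives $\delta=0$, and~\eqref{eq:FixedPoint} gives $\Phi=\id$ and $W=0$ for $|x_3|\ge L$. By~\eqref{eq:Ends}, every untrapped line enters this region, which proves~\eqref{eq:Return}.

If $K$ has empty interior, then $W\equiv0$ by continuity. If $u$ is real analytic in~$(t,x)$, then $\Phi$ is analytic, so $\Phi=\id$ everywhere and $\dd W=0$. Again $W\equiv0$. It remains to show that $W\equiv0$ forces $u=0$.

Take a smooth function~$\chi$ equal to~$1$ for $|x|\le1$ and to~$0$ for $|x|\ge2$. For $R>0$ put
\[
g=x_3\chi(x/R),\qquad\theta=\p_3g,\qquad
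Z=\tfrac12\theta x_h-\big(2g+\tfrac12x_h\cdot\nabla g\big)e_3 .
\]
The field~$Z$ has compact support and satisfies the exact relations
\[
\Div Z=-\theta,\qquad e_3\times Z=\theta A .
\]
Furthermore, $|\theta|+|\nabla Z|+R|\nabla\theta|\le C$ uniformly in~$R$, and for $|x|\le R$ we have $\theta=1$ and $Z=\frac12x_h-2x_3e_3$. Multiplying~\eqref{eq:EC} by~$Z$ and integrating over a period yields
\[
\int_0^T\!\!\int\big(u\otimes u:\nabla Z-\theta p+\theta A\cdot u\big)\,\dd x\,\dd t=0 .
\]
By dominated convergence, as $R\to\infty$,
\begin{equation}\label{eq:Virial}
\int_0^T\!\!\int\theta\ell\,\dd x\,\dd t
=\int_0^T\!\!\int\big(\tfrac12\theta|u|^2-u\otimes u:\nabla Z\big)\,\dd x\,\dd t
\ \longrightarrow\ \frac52\int_0^T\|u_3\|_2^2\,\dd t .
\end{equation}

On the other hand, since $X_t$ preserves volume and $W\equiv0$,
\[
\int_0^T\!\!\int\theta\ell\,\dd x\,\dd t=\int_0^T\!\!\int\big(\theta(X_ta)-\theta(a)\big)\,\ell(t,X_ta)\,\dd a\,\dd t .
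\]
For large~$R$ the integrand vanishes unless $R/2\le|X_ta|\le3R$. Hence the absolute value of this integral is at most
\[
C\int_0^T\|X_t-\id\|_2\,\big\|\langle x\rangle^{-1}\ell(t)\big\|_{L^2(|x|\ge R/2)}\,\dd t .
\]
Hardy's inequality $\||x|^{-1}p\|_2\le2\|\nabla p\|_2$ shows that $\langle x\rangle^{-1}\ell\in L^\infty(0,T;L^2)$. So the last expression tends to zero. Comparison with~\eqref{eq:Virial} gives $u_3=0$, and Lemma~\ref{lem:Horizontal} completes the proof of the following result.

\begin{theorem}\label{thm:Periodic}
Let $u\in C(\R;H^4(\R^3))$ be a time-periodic solution of~\eqref{eq:EC}. If the union of its trapped vortex lines has empty interior, or if $u$ is real analytic in~$(t,x)$, then $u=0$.
\end{theorem}

The theorem can be transferred to the Euler equations without rotation. Let $Q_t$ be the rotation about~$e_3$ through the angle~$ft/2$. The classical change of frame
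\[
\tilde u(t,x)=\frac f2e_3\times x+Q_tu(t,Q_t^{-1}x),\qquad
\tilde p(t,x)=p(t,Q_t^{-1}x)+\frac{f^2}8|x_h|^2
\]
removes the Coriolis term from~\eqref{eq:EC}; see~\cite{CBP} for the same transformation in the primitive equations. A steady flow $\tilde u=\frac f2e_3\times x+U$ corresponds to $u=Q_t^{-1}U(Q_tx)$, which has period~$4\pi/f$.

\begin{corollary}
Let $\tilde u$ be a steady solution of the Euler equations on~$\R^3$ such that $\tilde u-\frac f2e_3\times x\in H^4$ for some $f>0$. If $\tilde u$ is real analytic, or if the bounded lines of $\curl\tilde u$ fill no open set, then $\tilde u$ is the rigid rotation $\frac f2e_3\times x$.
\end{corollary}

\section{Monotonicity formula}\label{sec:Monotonicity}

We now drop periodicity. Let $u$ be a solution on~$I$ such that $K(0)=\varnothing$ and
\begin{equation}\label{eq:Localized}
|\omega(t,x)|\le N\langle x-q(t)\rangle^{-\gamma},\qquad t\in I,\quad x\in\R^3,
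\end{equation}
with constants $N$ and $\gamma>5/2$ and a center $q(t)\in\R^3$. The exponent $5/2$ corresponds to velocities of size $|x|^{-3/2}$, the borderline for finite energy. We may assume $\gamma<3$. In this section $q$ is locally bounded. We write $y=x-q(t)$, and constants denoted by~$C$ do not depend on~$t$.

Convolution with $|x|^{-2}$ maps $\langle x\rangle^{-s}$ to a function bounded by $C\langle x\rangle^{1-s}$ when $1<s<3$. We apply this to the Biot--Savart law and then to the relation $p+\frac12|u|^2=\Delta^{-1}\Div(u\times B)$, which follows from~\eqref{eq:Bernoulli}. This gives
\begin{equation}\label{eq:Decay}
|u|\le C\langle y\rangle^{1-\gamma},\qquad|p|\le C\langle y\rangle^{2-\gamma}.
\end{equation}

Every vortex line has both properties~\eqref{eq:Ends}. Hence the integrals
\[
\xi(t,x)=\int_{-\infty}^0\omega(t,\Psi^t_\sigma x)\,\dd\sigma,\qquad
\tau(t,x)=\int_{-\infty}^{\infty}\omega_3(t,\Psi^t_\sigma x)\,\dd\sigma
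\]
converge absolutely and locally uniformly, and they define continuous functions. The vector~$\xi$ measures how far the line has been displaced from its straight asymptote below. By~\eqref{eq:Cauchy},
\[
\int_{\sigma_1}^{\sigma_2}\omega(t,\Psi^t_\sigma X_ta)\,\dd\sigma
=X_t(\Psi^0_{\sigma_2}a)-X_t(\Psi^0_{\sigma_1}a)-(\sigma_2-\sigma_1)e_3 .
\]
Subtract the same identity at $t=0$ and recall that $X_t-\id$ vanishes at infinity. We obtain
\begin{equation}\label{eq:Transport}
\tau(t,X_ta)=\tau(0,a),\qquad\xi(t,X_ta)=\xi(0,a)+X_ta-a .
\end{equation}
Since the flows of~$u$ and~$B$ preserve volume, the second relation and the definition of~$\xi$ imply that
\begin{equation}\label{eq:Xi}
\p_t\xi_i+\Div(\xi_iu)=u_i,\qquad\Div(\xi_iB)=\omega_i
\end{equation}
in the sense of distributions.

Next we bound~$\xi$ uniformly in time. Fix~$\rho$ with $N\rho^{-\gamma}\le1/4$. On a vortex arc lying outside the ball $|y|<\rho$, the height increases at rate at least~$3/4$. So on any such arc
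\[
\int|\omega|\,\dd\sigma\le C_0:=\frac43N\int_\R\langle s\rangle^{-\gamma}\,\dd s .
\]
For a given line, let $\Lambda$ be the length of the parameter interval between its first and its last point in the ball $|y|\le\rho$, with $\Lambda=0$ if it misses the ball. Because $\omega_3=\dd x_3/\dd\sigma-1$ along the line,
\[
\int_\R|\omega|\,\dd\sigma\le2C_0+N\Lambda,\qquad|\tau+\Lambda|\le2C_0+2\rho .
\]

At $t=0$, each point of the ball has a neighborhood that $\Psi^0_\sigma$ carries into $\{y_3>\rho\}$ for some~$\sigma$, and no line returns from there. By compactness, $\Lambda$ is bounded at $t=0$, and therefore so is~$\tau$. By~\eqref{eq:Transport}, $\tau$ is bounded uniformly in time, and therefore so is~$\Lambda$. Thus $\int_\R|\omega|\,\dd\sigma\le C_1$ for all lines and all times. In particular, $y_h$ varies by at most~$C_1$ along a line. A line through a point with $|y_h|>\rho+C_1$ thus misses the ball and can be parameterized by the height. Then~\eqref{eq:Localized} yields
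\begin{equation}\label{eq:XiBound}
|\xi(t,x)|\le C\langle y_h\rangle^{1-\gamma}.
\end{equation}

A direct computation from~\eqref{eq:EC}, using $u\times\omega=\frac12\nabla|u|^2-u\cdot\nabla u$, gives the conservation law
\[
\p_t(u\cdot\omega)+\Div j=0,\qquad j=(u\cdot\omega-u_3)u-\big(\tfrac12|u|^2-p\big)\omega .
\]
By~\eqref{eq:Localized} and~\eqref{eq:Decay} the flux~$j$ is integrable, so the helicity $\mathcal H=\int u\cdot\omega\,\dd x$ is constant. We combine this law with~\eqref{eq:Weber} and~\eqref{eq:Xi}. The product rule is applicable since $h$ is $C^1$ and $\ell$ is $C^1$ in~$x$. For $i=1,2,3$ we get
\begin{equation}\label{eq:LocalLaw}
\p_t\big(x_i\,u\cdot\omega-\xi_ih\big)+\Div\big(x_ij-\xi_i(hu-\ell B)\big)=(j-hu+\ell\omega)_i .
\end{equation}
On the right-hand side, the pressure and all cubic terms cancel:
\[
j-hu+\ell\omega=-2u_3u-(A\cdot\omega)u+(A\cdot u)\omega=-2u_3u-A\times(u\times\omega).
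\]

On compact time intervals, the density and the right-hand side of~\eqref{eq:LocalLaw} are bounded by a multiple of $m(x)=\langle x_h\rangle^{1-\gamma}\langle x\rangle^{1-\gamma}$, and the flux by a multiple of $\langle x\rangle m(x)$. The integral of~$m$ over $R\le|x|\le2R$ is $O(R^{5-2\gamma})$, so $m\in L^1$. We may therefore multiply~\eqref{eq:LocalLaw} by $\chi(x/R)$, integrate and let $R\to\infty$. The flux makes no contribution in the limit.

To evaluate the right-hand side, put $\mathsf R(t)=\int u\otimes u\,\dd x$ and $\mathsf T=\mathsf R-\frac12(\operatorname{tr}\mathsf R)\mathrm{Id}$. Integration by parts gives
\[
\int A\times(u\times\omega)\,\dd x=\sum_{k=1}^2\p_kA\times\mathsf Te_k .
\]
Since $\mathsf T_{11}+\mathsf T_{22}=-\mathsf R_{33}$, we have
\[
\sum_{k=1}^2(e_3\times e_k)\times\mathsf Te_k=\sum_{k=1}^2(\mathsf T_{3k}e_k-\mathsf T_{kk}e_3)=\mathsf Re_3 .
\]
Also $\sum_k\mathsf Se_k\times e_k=0$ by the symmetry of~$\mathsf S$. Hence the vector $M_{\mathsf S}=\int\big((u\cdot\omega)x-h\xi\big)\,\dd x$ satisfies
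\begin{equation}\label{eq:GeneralLaw}
\frac{\dd M_{\mathsf S}}{\dd t}=-\frac52\mathsf Re_3-\sum_{k=1}^2\mathsf Se_k\times\mathsf Re_k .
\end{equation}
Setting $\mathsf S=0$, restoring~$f$ and recalling Lemma~\ref{lem:Horizontal}, we arrive at the monotonicity formula.

\begin{theorem}\label{thm:Monotonicity}
Let $u$ be a solution of~\eqref{eq:EC} without trapped vortex lines at $t=0$. Suppose that $\langle x\rangle^\gamma\omega$ is bounded on compact time intervals for some $\gamma>5/2$. Then the integral
\[
M=\int_{\R^3}\Big((u\cdot\omega)\,x-\big((u+\tfrac f2e_3\times x)\cdot B\big)\,\xi\Big)\,\dd x
\]
converges absolutely, and
\[
\frac{\dd M}{\dd t}=-\frac52\,f\int_{\R^3}u_3\,u\,\dd x .
\]
The component~$M_3$ is strictly decreasing unless $u=0$.
\end{theorem}

\begin{remark}
The decay hypothesis holds throughout the lifespan if, for instance, $\omega(0)$ is smooth and compactly supported. Indeed, for $5/2<\gamma<3$ the singular integral operator $\p_3\curl(-\Delta)^{-1}$ is bounded on the H\"older space $\langle x\rangle^{-\gamma}C^{1/2}\subset L^2$. The vorticity equation
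\[
\p_t\omega+u\cdot\nabla\omega-\omega\cdot\nabla u=\p_3\curl(-\Delta)^{-1}\omega,
\]
regarded as a linear equation for~$\omega$, is uniquely solvable both in that space and in~$L^2$.
\end{remark}

\section{On solutions that remain localized}\label{sec:Localized}

Let $u\ne0$ be a solution on $[0,\infty)$ with $K(0)=\varnothing$. Suppose that~\eqref{eq:Localized} holds for all $t\ge0$ with a single constant~$N$ and an arbitrary function~$q$.

The bounds~\eqref{eq:Decay} were derived at each instant separately, so they remain valid. They show that $u$ is bounded in $H^1\cap L^\infty$, that $\p_tu$ and~$\nabla p$ are bounded in~$L^2$, and that
\begin{equation}\label{eq:Tail}
\int_{|y|>\rho}|u|^2\,\dd x\le C\rho^{5-2\gamma}.
\end{equation}
For a large fixed~$\rho$, the inequality $|q(t)-q(s)|>2\rho$ implies $\|u(t)-u(s)\|_2\ge\frac12\|u\|_2$. This is impossible for small $|t-s|$. Hence $|q(t)-q(s)|\le C(1+|t-s|)$. The piecewise linear interpolant of~$q$ at integer times differs from~$q$ by a bounded function, so we may assume that $q$ is globally Lipschitz. The results of Section~\ref{sec:Monotonicity} then apply.

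We need two facts about the time averages of~$\mathsf R$. The first one is that
\begin{equation}\label{eq:LowerBound}
\inf_{t\ge0}\int_t^{t+1}\|u_3(s)\|_2^2\,\dd s>0 .
\end{equation}
Suppose that these integrals tend to zero along a sequence~$t_n$. By the bounds just listed and the Arzel\`a--Ascoli theorem, a subsequence of $u(t_n+s,q(t_n)+x)$ converges in $C([0,1];L^2)$. The limit satisfies the hypotheses of Lemma~\ref{lem:Horizontal} and has the same energy as~$u$, which is a contradiction.

The second fact is that the averages of~$\mathsf R$ are asymptotically axisymmetric:
\begin{equation}\label{eq:Isotropy}
\int_0^T\mathsf R\,\dd t=\operatorname{diag}(a_T,a_T,b_T)+o(T),\qquad b_T=\int_0^T\|u_3\|_2^2\,\dd t,
\end{equation}
for some numbers~$a_T$. The reason is that any other stress would radiate an unbounded amount of energy in long inertial waves. To prove~\eqref{eq:Isotropy}, take a sequence $T_m\to\infty$ along which the bounded averages $T^{-1}\int_0^T\mathsf R\,\dd t$ converge to a symmetric matrix~$\bar{\mathsf R}$. It suffices to show that $\bar{\mathsf R}n$ is parallel to~$n$ for every horizontal unit vector~$n$.

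Write the Fourier variable as $k=r\nu$, where $\nu=\sqrt{1-\lambda^2}\,n+\lambda e_3$, so that $\dd k=r^2\,\dd r\,\dd\lambda\,\dd n$. Put $n^\perp=e_3\times n$ and $\eta=n^\perp+i\nu\times n^\perp$. With the bilinear dot product we have $\eta\cdot\nu=0$ and $\nu\times\eta=-i\eta$. As $\nu\cdot\hat u=0$, it follows that $\eta\cdot(e_3\times\hat u)=i\lambda\,\eta\cdot\hat u$. Equation~\eqref{eq:EC} therefore gives
\[
\p_t\big(\ee^{i\lambda t}\eta\cdot\hat u\big)=-ir\,\ee^{i\lambda t}\int\ee^{-ik\cdot x}(\eta\cdot u)(\nu\cdot u)\,\dd x .
\]
Let $U(t,y)=u(t,q(t)+y)$, $\vartheta(t)=\lambda t-r\nu\cdot q(t)$ and
\[
G_T=\int_0^T\ee^{i\vartheta(t)}\int\ee^{-ir\nu\cdot y}(\eta\cdot U)(\nu\cdot U)\,\dd y\,\dd t .
\]
By conservation of energy, $rG_T$ is bounded in $L^2(\dd k)$ uniformly in~$T$. After passing to a subsequence, we thus have
\begin{equation}\label{eq:NoRadiation}
\frac1{T_m}\int_{-1}^1|G_{T_m}|^2\,\dd\lambda\to0\quad\mbox{for almost every }(r,n).
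\end{equation}

Fix such a pair $(r,n)$. We have $\vartheta(t)-\vartheta(s)=(t-s)(\lambda-r\nu\cdot v)$, where $v$ is a difference quotient of~$q$ and hence is bounded. There is $r_0>0$ such that for $r\le r_0$ and $|\lambda|\le1/2$ the $\lambda$-derivative of the second factor is at least~$1/2$. Two integrations by parts give
\begin{equation}\label{eq:Phase}
\Big|\int\zeta(\lambda)\,\ee^{i\vartheta(t)-i\vartheta(s)}\,\dd\lambda\Big|\le C\|\zeta\|_{C^2}\langle t-s\rangle^{-2},\qquad\zeta\in C^2_c(-\tfrac12,\tfrac12).
\end{equation}
Choose a real $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta(0)=1$ and consider the operator
\[
\mathcal Tg=\beta(\lambda)\int_0^T\ee^{i\vartheta(t)}g(t)\,\dd t .
\]
By~\eqref{eq:Phase} and Schur's test for $\mathcal T^*\mathcal T$, it is bounded from $L^2(0,T)$ to $L^2(\dd\lambda)$ uniformly in~$T$, $n$ and $r\le r_0$. In particular, $\|\mathcal T1\|_2\le CT^{1/2}$, and~\eqref{eq:NoRadiation} implies that
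\[
J_T:=\frac1T\int\beta G_T\,\overline{\mathcal T1}\,\dd\lambda\to0\quad\mbox{along }T=T_m .
\]

We now compute~$J_T$ in another way. With summation over $a$ and~$b$,
\[
\beta G_T=\int\ee^{-ir\nu\cdot y}\,\eta_a\nu_b\,\mathcal T\big((U_aU_b)(\cdot,y)\big)\,\dd y .
\]
Let $\rho\ge1$. By~\eqref{eq:Decay} and the bound for~$\mathcal T$, the region $|y|>\rho$ contributes at most $C\rho^{5-2\gamma}$ to~$|J_T|$. The rest of~$J_T$ equals
\begin{gather*}
\frac1T\int_0^T\!\!\int_{|y|\le\rho}(U_aU_b)(t,y)\int_0^T\kappa_{ab}(t,s,y)\,\dd s\,\dd y\,\dd t,\\
\kappa_{ab}(t,s,y)=\int\beta^2\eta_a\nu_b\,\ee^{-ir\nu\cdot y}\,\ee^{i\vartheta(t)-i\vartheta(s)}\,\dd\lambda .
\end{gather*}
Denote by $\kappa^0_{ab}(t-s)$ the value of this kernel at $r=0$. It is a Schwartz function, and by Fourier inversion its integral over~$\R$ is $2\pi(n^\perp+ie_3)_an_b$. For $r\le\min(r_0,1/\rho)$ and $|y|\le\rho$, the estimate~\eqref{eq:Phase} and a comparison of the phases give
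\[
|\kappa_{ab}(t,s,y)-\kappa^0_{ab}(t-s)|\le C\min\big\{\langle t-s\rangle^{-2},\ r(\rho+|t-s|)\big\}.
\]
The integral of the right-hand side over $s\in\R$ is a number $\varepsilon(r,\rho)$ that tends to zero as $r\to0$ for fixed~$\rho$. We let $T=T_m\to\infty$ and use~\eqref{eq:Tail} to obtain
\[
\big|(n^\perp+ie_3)\cdot\bar{\mathsf R}n\big|\le C\rho^{5-2\gamma}+C\varepsilon(r,\rho).
\]
For almost every~$n$ we can now let $r\to0$ through values allowed by~\eqref{eq:NoRadiation}, and then let $\rho\to\infty$. The real vector $\bar{\mathsf R}n$ is thus orthogonal to both~$n^\perp$ and~$e_3$. By continuity this holds for all~$n$, and~\eqref{eq:Isotropy} follows.

Finally, we use the freedom in~\eqref{eq:Gauge}. Given~$T$, choose a horizontal unit vector~$n$ with $n^\perp\cdot q(T)=0$ and take
\[
A(x)=-(n^\perp\cdot x)\,n,\qquad\mbox{i.e.,}\quad\mathsf S=-\tfrac12(n\otimes n^\perp+n^\perp\otimes n).
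\]
Then $A(q(T))=0$, so at time~$T$ we have $|h|\le C\langle y\rangle^{1-\gamma}$. Together with~\eqref{eq:Decay} and~\eqref{eq:XiBound}, this gives $M_{\mathsf S}(T)=\mathcal Hq(T)+O(1)$. Also $M_{\mathsf S}(0)=O(1)$, and both bounds are uniform in~$T$ and~$n$. Integrate~\eqref{eq:GeneralLaw} over $[0,T]$. By~\eqref{eq:Isotropy} and the symmetry of~$\mathsf S$, the sum over~$k$ contributes~$o(T)$, and the first term contributes $-\frac52b_Te_3+o(T)$. With~\eqref{eq:LowerBound}, this establishes the following law of motion.

\begin{theorem}\label{thm:Drift}
Let $u\in C([0,\infty);H^4(\R^3))$ be a nonzero solution of~\eqref{eq:EC} without trapped vortex lines at $t=0$. Suppose that
\[
\sup_{t\ge0,\ x\in\R^3}\langle x-q(t)\rangle^\gamma|\omega(t,x)|<\infty
\]
for some $\gamma>5/2$ and some function $q\colon[0,\infty)\to\R^3$. Then, as $T\to\infty$,
\[
\mathcal H\,q(T)=-\frac52\,f\left(\int_0^T\|u_3\|_2^2\,\dd t\right)e_3+o(T),
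\qquad
\liminf_{T\to\infty}\frac1T\int_0^T\|u_3\|_2^2\,\dd t>0,
\]
where $\mathcal H=\int u\cdot\omega\,\dd x$. In particular, $\mathcal H\ne0$, $q_h(T)=o(T)$ and $\limsup_{T\to\infty}\mathcal Hq_3(T)/T<0$.
\end{theorem}

\begin{corollary}
Every nonzero global solution without trapped vortex lines satisfies
\[
\sup_{t\ge0,\ x\in\R^3}\langle x\rangle^\gamma|\omega(t,x)|=\infty\quad\mbox{for all }\gamma>5/2 .
\]
If its helicity vanishes, the same holds with $x-q(t)$ in place of~$x$ in the weight, for any function~$q$.
\end{corollary}

For a travelling wave we can take $q(t)=ct$ with $c\in\R^3$. Theorem~\ref{thm:Drift} forces $c$ to be vertical, and this case is excluded by Theorem~\ref{thm:Axial}.

\begin{corollary}
Let $u=U(x-ct)$, $c\in\R^3$, be a solution of~\eqref{eq:EC} without trapped vortex lines. If $\curl U=O(|x|^{-\gamma})$ at infinity for some $\gamma>5/2$, then $U=0$.
\end{corollary}

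\section{Conclusion}\label{sec:Conclusion}

As long as its vortex lines stay connected to infinity, a rotating ideal fluid has no breathers of finite energy, no localized solitary waves and no flows that stay localized around a fixed point. The last statement covers, in particular, quasi-periodic and almost periodic flows with uniform decay. None of these results restricts the amplitude or requires a symmetry. They thus extend to large data the absence of these structures, which for small data is a consequence of the scattering theorems in~\cite{GPW,RT}. They do not assert global regularity or scattering, since localization may also be lost through growth of the vorticity.

Two kinds of coherent structures are not excluded. The first is a flow with trapped vortex lines. Such a flow cannot be steady or travel along the axis with a fixed shape. If it is time-periodic, then it is not analytic, its trapped lines fill an open set, and by~\eqref{eq:Return} every particle outside~$K$ returns to its initial position after one period. The second is a flow of nonzero helicity that drifts along the axis according to Theorem~\ref{thm:Drift} while changing its shape. We do not know whether flows of either kind exist.

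\begin{thebibliography}{99}\footnotesize\itemsep=0pt

\bibitem{AS}
Alazard T. and Said A.R., Generic small-scale creation in the two-dimensional Euler equation, arXiv:2603.13079.

\bibitem{Arn}
Arnold V.I., {\it Mathematical methods of classical mechanics}, 2nd ed., Springer, New York, 1989.

\bibitem{CBP}
Dos Santos Cardoso-Bihlo E. and Popovych R.O., On the ineffectiveness of constant rotation in the primitive equations and their symmetry analysis, {\it Commun. Nonlinear Sci. Numer. Simul.} {\bf 101} (2021), 105885.

\bibitem{ER}
Ertel H. and Rossby C.-G., A new conservation theorem of hydrodynamics, {\it Geofis. Pura Appl.} {\bf 14} (1949), 189--193.

\bibitem{Gav}
Gavrilov A.V., A steady Euler flow with compact support, {\it Geom. Funct. Anal.} {\bf 29} (2019), 190--197.

\bibitem{Gre}
Greenspan H.P., {\it The theory of rotating fluids}, Cambridge University Press, Cambridge, 1968.

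\bibitem{GPW}
Guo Y., Pausader B. and Widmayer K., Global axisymmetric Euler flows with rotation, {\it Invent. Math.} {\bf 231} (2023), 169--262, arXiv:2109.01029.

\bibitem{LMP}
Lewicka M., Mahadevan L. and Pakzad M.R., The Monge--Amp\`ere constraint: matching of isometries, density and regularity, and elastic theories of shallow shells, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 34} (2017), 45--67; see also arXiv:1312.0050.

\bibitem{LN}
Lokharu E. and Nilsson D., Nonexistence of fully localized three-dimensional solitary gravity waves, arXiv:2612.05401.

\bibitem{Mof69}
Moffatt H.K., The degree of knottedness of tangled vortex lines, {\it J. Fluid Mech.} {\bf 35} (1969), 117--129.

\bibitem{Mof70}
Moffatt H.K., Dynamo action associated with random inertial waves in a rotating conducting fluid, {\it J. Fluid Mech.} {\bf 44} (1970), 705--719.

\bibitem{Rel}
Rellich F., \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten, {\it Jber. Deutsch. Math.-Verein.} {\bf 53} (1943), 57--65.

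\bibitem{RT}
Ren X. and Tian G., Global solutions to the Euler--Coriolis system, arXiv:2405.18390.

\bibitem{ST}
Scase M.M. and Terry H.L., Spherical vortices in rotating fluids, {\it J. Fluid Mech.} {\bf 846} (2018), R4.

\bibitem{Sha}
Shankar R., Symmetries and conservation laws of the Euler equations in Lagrangian coordinates, {\it J. Math. Anal. Appl.} {\bf 447} (2017), 867--881.

\bibitem{Tay}
Taylor G.I., The motion of a sphere in a rotating liquid, {\it Proc. Roy. Soc. London Ser. A} {\bf 102} (1922), 180--189.

\end{thebibliography}

\end{document}
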